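\documentclass[oribibl]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\off}{\operatorname{off}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\algbox}[1]{\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}}

\title{Fast Design of Short DNA Words with Prescribed Pairwise Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the design of $n$ DNA words when every pair of words has its
own Hamming distance requirement. In 2005 Kao, Sanghi and Schweller
asked when such a matrix of requirements can be met, and how to meet it
with the shortest words. We show that both questions are governed by
convex relaxations, even when all distances are prescribed exactly. If an
integer matrix has a fractional solution of length $\ell$, then after
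raising all distances by a common amount
$\tau=\tilde O(n+\min\{\sqrt{n\ell},n^{3/2}\})$ it has a true solution
of length at most $\ell+3\tau$. When distances are specified relative to
a common offset, a randomized polynomial-time algorithm meets every
requirement, without error, with words of length
$O(\OPT\log n+n\log^6 n)$. The factor $\log n$ is the exact order of the
gap of the semidefinite relaxation, and the gap of the fractional
relaxation can be $\Omega(n\log n)$.
\end{abstract}

\begin{table}[t]
\centering\small
\begin{tabular}{|l||c|c|}
\hline
\multicolumn{3}{|c|}{Word Length under Pairwise Distance Requirements}\\
\hline
 & Lower Bound & Upper Bound\\ \hline
Length when $\SDP=O(a)$, $a\ge n$
 & $\Omega(a\log n)$ & $O(a\log n+n\log^6n)$\\
 & (Thm.~\ref{T:lower}) & (Thm.~\ref{T:opt})\\ \hline
The gap $\OPT-\LP$
 & $\Omega(n\log n)$ & $\tilde O(n+\min\{\sqrt{n\,\LP},n^{3/2}\})$\\
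 & (Thm.~\ref{T:lower}) & (Thm.~\ref{T:opt})\\ \hline
Binding graphs with gap $1$
 & $\Omega(n)$ & $O(n\log^6n)$\\
 & (Thm.~\ref{T:lower}) & (Cor.~\ref{C:graph})\\ \hline
\end{tabular}
\vspace{1ex}
\caption{Worst-case bounds for $n$ words. $\OPT$ is the minimum length,
and $\LP$ and $\SDP$ are the values of the relaxations defined in
Section~\ref{S:constraints}. The first and third upper bounds are
achieved in randomized polynomial time.}
\label{table:summary}
\end{table}

\section{Introduction}

A DNA code is usually required to keep all of its words far apart. Some
applications need finer control. In tile self-assembly with flexible
glues, for example, certain pairs of different words must bind while all
other pairs must not~\cite{ACG}. Kao, Sanghi and Schweller~\cite{KSS},
who cast DNA word design as the problem of minimizing word length, ended
their paper with this situation. They proposed taking as input a matrix
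of Hamming distance requirements, one for each pair, and left open when
such an instance is solvable and how to solve it optimally.

The difficulty is that the requirements can be tight. When all words only
need to be far apart, random words succeed, because the fluctuation of
each distance fits within the available slack. A matrix of requirements
may leave no slack at all. Then $\binom n2$ quadratic equations must hold
exactly, and giving each pair its own positions leads to words of length
at least quadratic in $n$.

Several lines of earlier work bear on the problem. The uniform
constraints of~\cite{KSS} were treated deterministically in~\cite{KLSZ}.
Breuer~\cite{Breuer} showed that every graph can be encoded by a
threshold on Hamming distance. The closest work to ours is the flexible
word design of Kao, Sanghi and Schweller~\cite{Flex}, which bounds the
length of such encodings in terms of the maximum degree or the number of
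edges, with special algorithms for trees. For binary words, exact
realization is the hypercube embedding problem, which is
NP-complete~\cite{Chvatal}; see~\cite{DL} for its theory and~\cite{BSC}
for a decomposition theorem over general alphabets. Random embeddings
such as~\cite{DMS} preserve distances only approximately. For the single
case in which all distances are equal, Hadamard constructions give linear
length (see~\cite{Young}). Fourier methods count such uniform structures
when the length is a large enough power of $n$~\cite{dLL,KLP,Davis}, but
they do not construct them.

In this work we treat arbitrary matrices and prove three results.
\begin{enumerate}
\item \emph{An eigenvalue test.} An integer matrix that satisfies the
obvious semidefinite condition with enough margin is exactly the distance
matrix of a set of DNA words. Length $O(n\log^6n)$ already suffices for a
full-dimensional family of matrices, and the words can be found in
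polynomial time (Theorem~\ref{T:main}).
\item \emph{Solvability.} Fractional solvability implies solvability,
except in a boundary layer of width $\tilde O(n^{3/2})$. In particular
there is no divisibility obstruction outside that layer
(Theorem~\ref{T:round}).
\item \emph{Optimality.} With a free common offset, the minimum length is
$(1+o(1))\LP$ once $\LP\ge n\log^7n$, and it can be approximated in
polynomial time within a factor $O(\log n)$ plus an additive
$O(n\log^6n)$ (Theorem~\ref{T:opt}).
\end{enumerate}
We know of no earlier method that realizes general distance matrices at
near-linear length. We do not compute the optimum exactly, and our
additive term exceeds the lower bound by a factor $\log^5n$.

The construction first shrinks the unmet part of the requirement by random
sampling, using the truncated Gaussian rounding of Charikar and
Wirth~\cite{CW}. It then removes the remaining error with positions
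reserved in advance. This follows the general plan of iterative
absorption in design theory~\cite{GKLO}. The main new ingredient is an
absorber with only $\tilde O(n)$ positions that corrects all $\binom n2$
distances. Its way of storing binary digits in Hadamard columns is related
to the coin-weighing matrices of Lindstr\"om~\cite{Lind} and of Cantor
and Mills~\cite{CM}.

\paragraph{Paper Layout:} Section~\ref{S:prelims} defines the problem and
its relaxations and proves the lower bounds. Section~\ref{S:even}
realizes matrices with even entries by binary words.
Section~\ref{S:odd} uses all four bases to handle odd entries.
Section~\ref{S:length} minimizes the word length.

\section{Preliminaries}\label{S:prelims}

\subsection{Notations}

We write $H(X,Y)$ for Hamming distance and $X^{RC}$ for the reverse
complement. The words $W_1,\ldots,W_n$, $n\ge2$, are the rows of an
array, so each position gives a \emph{column} in
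$\{\mathrm{A,C,G,T}\}^n$. Their \emph{distance matrix} has entries
$H(W_u,W_w)$. Binary words use two fixed bases, which we write as $\pm1$.

A matrix is \emph{hollow} if it is symmetric with zero diagonal, and
$\off(X)$ is $X$ with its diagonal set to zero. Let $J$ be the all-ones
matrix and $K=J-I$; note that $-I\preceq K\preceq nI$. We use $\preceq$
for the positive semidefinite (PSD) order, $\|\cdot\|$ for the spectral
norm, and $\circ$ for the entrywise product. The notation $\tilde O$
hides powers of $\log n$.

For a column $x$, let $\Phi(x)_{uw}=\mathbf 1[x_u=x_w]-\frac14$. If the
four bases are encoded as pairs of signs, then $x$ becomes a pair of sign
vectors $p,q$, and
\begin{equation}\label{E:chars}
\Phi(x)=\tfrac14\left(pp^T+qq^T+(p\circ q)(p\circ q)^T\right).
\end{equation}
Hence $0\preceq\Phi(x)\preceq nI$. Words of length $\ell$ with distance
matrix $D$ satisfy
\begin{equation}\label{E:gram}
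\sum_{\text{columns }x}\Phi(x)=\tfrac{3\ell}4J-D,
\qquad\text{so}\qquad
\tfrac{3\ell}4K-D\succeq-\tfrac{3\ell}4I .
\end{equation}

The letter $c$ denotes absolute constants. Let $\Lambda$ be the least
even integer that is at least $C_0\log n$, where the constant $C_0$ is
large compared with every $c$. The letter $C$ denotes constants that may
depend on $C_0$. Besides the Hoeffding--Azuma inequality, we use the
following case of Tropp's matrix Freedman inequality~\cite{Tropp}.

\begin{lemma}\label{L:conc}
Let $X_1,X_2,\ldots$ be a finite adapted sequence of random matrices of
order at most $n^{10}$, and let $\bar X_t$ be the expectation of $X_t$
given the past. Suppose that always $0\preceq X_t\preceq\kappa I$ and
$\sum_t\bar X_t\preceq\nu I$. Then with probability at least $1-n^{-10}$,
\[
\Big\|\sum_t(X_t-\bar X_t)\Big\|\le c\big(\sqrt{\kappa\nu\log n}+\kappa\log n\big),
\qquad
\Big\|\sum_tX_t\Big\|\le c(\nu+\kappa\log n).
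\]
\end{lemma}
(The conditional variance of $X_t$ is at most $\kappa\bar X_t$.)

Each randomized routine below succeeds with probability at least $1/2$
and its output can be checked, so we repeat it until it succeeds. To
\emph{find} an object means to output it in expected time polynomial in
the sizes of the input and the output. Gaussian vectors and eigenvalues
are needed only to polynomially many bits, since every estimate involving
them has constant slack.

\subsection{Constraints}\label{S:constraints}

We consider two forms of the matrix constraint. In the \emph{exact} form
we are given a hollow integer matrix $D$ and seek words with distance
matrix $D$. In the optimization form each distance must lie in a given
interval, measured from a common offset that the designer chooses. The
offset plays the role of the binding threshold, which is also free
in~\cite{Flex}.

\begin{problem}[$\mathrm{DWD}_{\mathrm M}$]\

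\noindent\textsc{Input}: Symmetric matrices $D^-\le D^+$ with off-diagonal
entries in $\mathbb Z\cup\{-\infty\}$ and $\mathbb Z\cup\{+\infty\}$
respectively.

\noindent\textsc{Output}: DNA words $W_1,\ldots,W_n$ of minimum common
length, and an integer $\beta_0$, such that
$D^-_{uw}\le H(W_u,W_w)-\beta_0\le D^+_{uw}$ for all $u\ne w$.
\end{problem}

A \emph{binding graph with gap $\gamma$}, for an integer $\gamma\ge1$, is
the instance with interval $(-\infty,0]$ on edges and $[\gamma,\infty)$
on non-edges. We write $\OPT$ for the minimum length, and use two
relaxations.
\begin{itemize}
\item A \emph{fractional solution} gives each column $x$ a real weight
$\mu(x)\ge0$. Its length is $\sum_x\mu(x)$ and its distances are
$d_\mu(u,w)=\sum_x\mu(x)\mathbf 1[x_u\ne x_w]$. The value $\LP$ is the
least length of a fractional solution that meets the requirements with
some real offset.
\item The value $\SDP$ is the least $a$ such that
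$\alpha K-R\succeq-aI$ for some real $\alpha$ and some hollow real matrix
$R$ with $D^-\le R\le D^+$ off the diagonal.
\end{itemize}
Identity~\eqref{E:gram} also holds with weights, so
$\frac43\SDP\le\LP\le\OPT$. The next theorem limits how tight these
inequalities can be.

\begin{theorem}\label{T:lower}
For all large $n$ the following instances exist.
\begin{enumerate}
\item An instance with $\LP=O(n)$ and
$\OPT\ge(\frac18-o(1))\,n\log_2n$.
\item For each $a\ge n$, an instance with $\SDP\le2a$ and
$\LP=\Omega(a\log n)$.
\item A binding graph with gap $1$ and $\OPT=\Omega(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $D^-=D^+=R$, where $R$ is hollow with integer entries in
$[-\sqrt n,\sqrt n]$. At least half of these matrices have $\|R\|\le cn$
\cite[Section~4.4]{Ver}, which gives at least $\frac12n^{n(n-1)/4}$
matrices. There are $4^{n\ell}$ arrays of length $\ell$, and each solves
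at most $2\sqrt n+1$ of these instances. Shorter words can be padded with
constant columns. So one of the instances has the stated optimum.

To bound $\LP$, let $\kappa=2cn$ and
$S=I-\sin[\pi R/2\kappa]$, with the sine taken entrywise. Since
$\|X\circ X'\|\le\|X\|\|X'\|$ and $\sinh(\pi/4)<1$, the matrix $S$ is
PSD. The sign vector $y$ of a Gaussian with covariance $S$ has
$\E y_uy_w=\frac2\pi\arcsin S_{uw}=-R_{uw}/\kappa$. Its law, scaled to
total weight $2\kappa$, has distances $\kappa+R_{uw}$.

(2) We may assume $n$ is even. Alon, Makarychev, Makarychev and
Naor~\cite{AMMN} give a hollow matrix $X$ and a PSD matrix $S$ with unit
diagonal, both of order $n/2$, such that
$\langle X,S\rangle=\Omega(\xi\log n)$, where
$\xi=\max_{y\in\{\pm1\}^{n/2}}y^TXy>0$. Let
$\Theta=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ and
$X'=X\otimes\Theta$. Obtain $R$ by rounding each entry of
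$-a\off(S\otimes\Theta)$ to an adjacent integer, in the direction that
does not increase $\langle X',R\rangle$. Take $D^-=D^+=R$. Then
$\SDP\le a+n$ and $-\langle X',R\rangle\ge4a\langle X,S\rangle$.

For a sign vector $y$ we have $y^TX'y=4v^TXv$ for some
$v\in\{0,\pm1\}^{n/2}$, and $v^TXv\le\xi$ because $X$ is hollow. So
$\langle X',\Phi(x)\rangle\le3\xi$ by~\eqref{E:chars}. Also
$\langle X',J\rangle=\langle X',K\rangle=0$. Pairing~\eqref{E:gram} with
$X'$ gives $3\xi\cdot\LP\ge4a\langle X,S\rangle$.

(3) There are $2^{\binom n2}$ graphs, and an array of length $\ell$
encodes at most $\ell+2$ of them.\qed
\end{proof}

\section{Algorithms for Words with Even Distances}\label{S:even}

In this section and the next we assume that $n$ exceeds a suitable
constant. We remove this assumption in the proof of Theorem~\ref{T:main}.

We build binary words two positions at a time. A \emph{slot} consists of
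two vectors $y,z\in\{0,\pm1\}^n$ whose supports partition
$\{1,\ldots,n\}$. It stands for the two columns $z+y$ and $z-y$. For
$u\ne w$, these columns together add
\begin{equation}\label{E:slot}
1-z_uz_w-y_uy_w
\end{equation}
to the distance between $W_u$ and $W_w$. No term involves both $y$ and
$z$. So if the support of $y$ is reserved and $z$ is fixed early, the
signs of $y$ can be chosen later, and they affect only pairs inside that
support. The task becomes that of writing a given hollow matrix as
$\off(\sum_ty_ty_t^T)$.

\subsection{A Simple Randomized Algorithm for Halving a Matrix}

Let $S$ be PSD with unit diagonal. Draw a Gaussian vector $g$ with
covariance $S$, and truncate each $g_u/\sqrt\Lambda$ to $[-1,1]$. Let
$\mathrm{Sample}(S)$ be a vector $y$ of conditionally independent signs
with these means. Truncating $g_u$ at $\pm\sqrt\Lambda$ changes it by at
most $n^{-3}/2$ in $L^2$ norm. By Cauchy--Schwarz,
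\begin{equation}\label{E:sample}
\left|\Lambda\,\E y_uy_w-S_{uw}\right|\le n^{-3}\qquad(u\ne w).
\end{equation}

\begin{figure}[t]
\centering
\algbox{\textbf{Algorithm} $\mathit{Halve}(M,a)$
\begin{enumerate}
\item Let $Q=M+2aI$.
\item Draw $y_1,\ldots,y_{a\Lambda}$ independently from
$\mathrm{Sample}(Q/2a)$.
\item Output these vectors and $M'=M-\off(\sum_ty_ty_t^T)$.
\end{enumerate}}
\caption{Realizing about half of a hollow matrix $M$.}\label{A:halve}
\end{figure}

Algorithm Halve in Figure~\ref{A:halve} needs only a lower bound on the
eigenvalues of $M$. This matters because the largest eigenvalue may be
about $n$ times larger.

\begin{lemma}\label{L:halve}
Let $M$ be hollow of order $m\le n$, and let $a\ge m\Lambda^2$ be an
integer with $M\succeq-aI$. Then $\mathrm{Halve}$ finds $a\Lambda$ sign
vectors such that
\[
-0.55\,aI\preceq M'\preceq0.55\,M+0.1\,aI .
\]
In particular, $\|M\|\le a$ implies $\|M'\|\le0.65\,a$. If $M$ has even
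entries, so does $M'$.
\end{lemma}

\begin{proof}
We have $Q\succeq aI$. By~\eqref{E:sample},
$\sum_t\E y_ty_t^T=M/2+a\Lambda I+B$ with $\|B\|\le an^{-2}$. This sum is
at most $2\Lambda Q$. Apply Lemma~\ref{L:conc} to the matrices
$Q^{-1/2}y_ty_t^TQ^{-1/2}$, with $\kappa=m/a\le\Lambda^{-2}$ and
$\nu=2\Lambda$. Their deviation is at most
$c\sqrt{\log n/\Lambda}\le1/40$. The diagonal of $\sum_ty_ty_t^T$ is not
random, and $\pm B\preceq Q/40$. Hence $\pm(M'-M/2)\preceq Q/20$, that
is,
\[
0.45\,M-0.1\,aI\preceq M'\preceq0.55\,M+0.1\,aI .
\]
The last claim holds because $a\Lambda$ is even.\qed
\end{proof}

\subsection{Incorporating Exact Distances between Two Groups}

Halving stops working when the norm reaches about $m\Lambda^2$. At that
point we correct all pairs between two halves of the words exactly, while
keeping the disturbance inside each half small.

Let $V$ be a set of $m\ge2$ words, split into $V_1$ and $V_2$ with
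$|V_1|=\lceil m/2\rceil$. Let $N=2^s$ be the least power of two with
$N\ge|V_1|$, so that $m/2\le N\le m$. Identify $V_1$ with a subset of
$\{0,1\}^s$. For $1\le i\le s$, let $B_i$ be the $N\times N$ matrix that
acts as $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ on
the $i$th bit. Put $G_0=I$ and $G_i=B_1\cdots B_i$. Then $B_i^2=2I$, the
entries of $G_i$ lie in $\{0,\pm1\}$, and $G_iG_i^T=2^iI$.

Let $r=\Lambda^3$. For each $t\in\{0,1\}^s$, reserve two slots of type
$(i,t)$ for every $0\le i<s$, and $2r$ slots of type $(s,t)$. The support
of a slot of type $(i,t)$ is
\[
\{u\in V_1:G_i(u,t)\ne0\}\cup V_2 .
\]
The number of slots is $L=2N(s+r)\le4m\Lambda^3$. Algorithm Cross in
Figure~\ref{A:cross} chooses their signs.

\begin{figure}[t]
\centering
\algbox{\textbf{Algorithm} $\mathit{Cross}(E)$
\begin{enumerate}
\item Choose $\sigma\in\{\pm1\}^N$ uniformly. In each slot of type
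$(i,t)$, give each $u\in V_1$ the entry $\sigma_uG_i(u,t)$.
\item Independently for each $w\in V_2$:
\begin{enumerate}
\item Let $g_0=\sigma\circ E_w$, where $E_w$ is column $w$ of $E$, padded
with zeros.
\item For $i=0,\ldots,s-1$, let $x_i$ be $0$ where $g_i$ is even and an
independent uniform sign where $g_i$ is odd. Let
$g_{i+1}=B_{i+1}(g_i-x_i)/2$.
\item Let $x_s=g_s$. Fail if $\|x_s\|_\infty>r$.
\item For each type $(i,t)$, give $w$ a uniformly random sequence of signs
with sum $2x_i(t)$ in the slots of that type.
\end{enumerate}
\end{enumerate}}
\caption{Realizing the block $2E$ between $V_1$ and $V_2$.}\label{A:cross}
\end{figure}

\begin{lemma}\label{L:cross}
Let $E$ be an integer $V_1\times V_2$ matrix with $\|E\|\le m\Lambda^2$.
Then $\mathrm{Cross}$ finds vectors $y_1,\ldots,y_L$ with the reserved
supports such that $\off(\sum_jy_jy_j^T)$ equals $2E$ on $V_1\times V_2$,
vanishes on $V_1\times V_1$, and has even entries and norm at most
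$m\Lambda^4/4$ on $V_2\times V_2$.
\end{lemma}

\begin{proof}
\emph{The first two blocks.} Fix $w\in V_2$. Every $g_i$ is an integer
vector, and $G_ig_i=G_ix_i+G_{i+1}g_{i+1}$. Therefore
\begin{equation}\label{E:digits}
g_0=\sum_{i=0}^sG_ix_i .
\end{equation}
If Step~2(c) does not fail, the $(u,w)$ entry of the sum is
\[
\sigma_u\sum_{i,t}G_i(u,t)\cdot2x_i(t)=2\sigma_ug_0(u)=2E_{uw}.
\]
The block on $V_1\times V_1$ vanishes because each $G_iG_i^T$ is diagonal.

\emph{Failure is unlikely.} Let $\zeta=(x_0,\ldots,x_{s-1})$ and
$P=G_s^{-1}[\,G_0\ \cdots\ G_{s-1}]$. By~\eqref{E:digits},
\[
x_s=G_s^{-1}g_0-P\zeta,\qquad PP^T=\sum_{i<s}2^{i-s}I\preceq I .
\]
Each coordinate of $G_s^{-1}g_0$ is a sum of independent signs $\sigma_u$
with coefficients $\pm E_{uw}/N$, so its variance is at most $4\Lambda^4$.
Given $\sigma$, the coordinates of $\zeta$ are martingale differences
bounded by $1$, and the rows of $P$ have norm at most $1$. By
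Hoeffding--Azuma, with probability $1-n^{-5}$ all coordinates of
$G_s^{-1}g_0$ and of $P\zeta$ are at most
$c\Lambda^2\sqrt{\log n}\le r/2$ in absolute value, for every $w$. Fix a
$\sigma$ for which the bound on $G_s^{-1}g_0$ holds for every $w$.

\emph{The third block.} Let $F$ be the $|V_2|\times L$ matrix of signs
given to $V_2$, with rows $f_w$. The block equals $FF^T-LI$. Its entries
are even because $L$ is even, and its norm is at most $\|F\|^2$.

Let $\bar f_w$ equal $(G_s^{-1}g_0)(t)/r$ in the slots of type $(s,t)$
and $0$ elsewhere. The matrix $\bar F$ with these rows satisfies
\[
\|\bar F\|^2=\frac{2r}{r^2}\cdot\frac{\|E\|^2}N\le4m\Lambda .
\]
Given $\zeta$, the mean of $f_w-\bar f_w$ consists of two copies of
$\zeta$ and $2r$ copies of $-P\zeta/r$. This is the image of $\zeta$
under a fixed linear map of squared norm at most $2+2/r\le4$. Also
$\E\zeta\zeta^T\preceq I$, since $\zeta$ is a martingale difference
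sequence. Finally, a uniformly random sequence of at least two signs with
a given sum has covariance at most $2I$.

Let $X_w=(f_w-\bar f_w)^T(f_w-\bar f_w)$ if Step~2(c) succeeds for $w$,
and $X_w=0$ otherwise. These $L\times L$ matrices are independent, with
$\E X_w\preceq6I$ and $X_w\preceq4LI$. By Lemma~\ref{L:conc}, with high
probability $\|F-\bar F\|^2\le c(m+L\log n)$. Hence
$\|F\|^2\le cm\Lambda^3\log n\le m\Lambda^4/4$.\qed
\end{proof}

\subsection{Incorporating Exact Distances for All Pairs}

Cross leaves a larger error inside $V_2$ than it found there. Halve
removes this growth, so the two routines can alternate down a binary tree
without any accumulation of error.

\begin{lemma}\label{L:absorb}
There is an explicit list of at most $n\Lambda^6$ supports, each occurring
an even number of times, with the following property. For every hollow
$M$ with even entries and $\|M\|\le n\Lambda^4$, one can find vectors
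$y_t\in\{0,\pm1\}^n$ with exactly these supports and
$\off(\sum_ty_ty_t^T)=M$.
\end{lemma}

\begin{proof}
We show by induction that, for a set $V$ of $m\le n$ words and the bound
$\|M\|\le m\Lambda^4$, a list of at most
$5m\Lambda^5\lceil\log_2m\rceil$ subsets of $V$ suffices. For $m=n$ this
is at most $n\Lambda^6$. The case $m=1$ is trivial.

For $m\ge2$, apply Halve with $a_j=\lceil0.7^jm\Lambda^4\rceil$ for
$j=0,1,\ldots$, as long as $a_j\ge m\Lambda^2$. Since
$0.65\,a_j\le a_{j+1}$, the remainder has norm at most $a_j$ before round
$j$. At the end it has even entries and norm at most $m\Lambda^2$. These
rounds use at most $4m\Lambda^5$ slots, all with support $V$.

Write the $V_1\times V_2$ block of the remainder as $2E$ and apply
Lemma~\ref{L:cross}, using at most $m\Lambda^5$ further slots. What is
left consists of one hollow block on $V_1$ and one on $V_2$. Each has even
entries and norm at most
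\[
m\Lambda^2+m\Lambda^4/4\le m\Lambda^4/3\le|V_i|\Lambda^4 .
\]
Apply the induction hypothesis to both. The supports it uses lie inside
$V_1$ or inside $V_2$, so the corrected block is not disturbed. None of
the supports depends on $M$.\qed
\end{proof}

The full algorithm is given in Figure~\ref{A:even}. It fixes the vectors
$z$ of the reserved slots first, so that their effect on the distances is
known before the halving starts.

\begin{figure}[t]
\centering
\algbox{\textbf{Algorithm} $\mathit{EvenDWD}(D,\beta,a)$
\begin{enumerate}
\item Let $a_0=\lceil a+\beta/\Lambda^2\rceil+n\Lambda^2$ and
$a_j=\max\{n\Lambda^2,\lceil0.6^ja_0\rceil\}$. Let $j_0$ be the first
index with $a_{j_0}=n\Lambda^2$, and let $T=\Lambda\sum_{j<j_0+\Lambda}a_j$.
\item Reserve the slots of Lemma~\ref{L:absorb}. Add slots with $y=0$
until there are $\beta-T$ slots. In all of them choose the signs of $z$
independently and uniformly, and let $Z=\off(\sum zz^T)$.
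\item Let $M_0=\beta K-D-Z$. For $0\le j<j_0+\Lambda$, let $M_{j+1}$ be the
remainder from $\mathit{Halve}(M_j,a_j)$. Use each sampled vector as a slot
with $z=0$.
\item Realize $M_{j_0+\Lambda}$ in the reserved slots by
Lemma~\ref{L:absorb}.
\item Output the $2\beta$ columns of all the slots.
\end{enumerate}}
\caption{Designing binary words with an even distance matrix $D$.}
\label{A:even}
\end{figure}

\begin{theorem}\label{T:even}
Let $D$ be hollow with even entries. Let $\beta$ be an even integer and
$a\ge0$, with $\beta K-D\succeq-aI$ and
$\beta\ge10(a\Lambda+n\Lambda^6)$. Then $\mathrm{EvenDWD}$ finds binary
words of length $2\beta$ with distance matrix $D$.
\end{theorem}

\begin{proof}
We have $T\le3\Lambda a_0+n\Lambda^4$, so $T+n\Lambda^6\le\beta$ and
Step~2 is possible. Each support in that step, including the empty one,
occurs an even number of times. So $Z$ and $M_0$ have even entries. The
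expectation of each $zz^T$ is its own diagonal, and Lemma~\ref{L:conc}
gives
\[
\|Z\|\le c\big(\sqrt{n\beta\log n}+n\log n\big)\le\beta/\Lambda^2 .
\]
Thus $M_0\succeq-a_0I$. Since $0.55\,a_j\le a_{j+1}$,
Lemma~\ref{L:halve} gives $M_j\succeq-a_jI$ for all $j$.

The matrix $M_{j_0}$ has trace zero, so its largest eigenvalue is at most
$n^2\Lambda^2$. Each of the last $\Lambda$ rounds replaces an upper bound
$\theta$ on this eigenvalue by $0.55\,\theta+0.1\,n\Lambda^2$. Hence
$\|M_{j_0+\Lambda}\|\le n\Lambda^2$, and Step~4 is possible. Summed over
all $\beta$ slots, $\off(\sum zz^T+\sum yy^T)=\beta K-D$.
By~\eqref{E:slot}, the distance matrix is $D$.\qed
\end{proof}

\section{Incorporating Odd Distances into EvenDWD}\label{S:odd}

The three distances among any three binary words have an even sum. With
four bases this obstruction disappears, and $4n$ positions are enough to
set all parities.

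\subsection{Computing Words with Prescribed Parities}

\begin{lemma}\label{L:parity}
For every hollow integer matrix $D$, one can find DNA words of length $4n$
whose distance matrix $D'$ satisfies $D'\equiv D\pmod2$ and
$\|3nK-D'\|\le n\Lambda$.
\end{lemma}

\begin{proof}
Encode word $u$ by two vectors $p_u,q_u\in\mathbb F_2^{4n}$. Since the
length is even, the distance and the number of agreements have the same
parity, so
\begin{equation}\label{E:parity}
D'_{uw}\equiv\langle\mathbf 1+p_u+p_w,\ \mathbf 1+q_u+q_w\rangle\pmod2 .
\end{equation}
Choose all $p_u$ independently and uniformly. For each $u$, the vectors
$\mathbf 1+p_u+p_w$ with $w<u$ are independent and uniform. With
probability $1-O(n^32^{-3n})$, no nonempty sum of them has weight at most
$2$, for any $u$. Assume this.

Now choose $q_1,q_2,\ldots$ in order. By~\eqref{E:parity}, the conditions
$D'_{uw}\equiv D_{uw}$ for $w<u$ are linearly independent affine equations
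in $q_u$. Let $q_u$ be a uniformly random solution. No nonzero combination
of the equations involves at most two coordinates, so the coordinates of
$q_u$ are uniform and pairwise independent given the past.

Consider the three $n\times4n$ sign matrices with rows $(-1)^{p_u}$,
$(-1)^{q_u}$ and $(-1)^{p_u+q_u}$. In each of them, the outer product of a
row has norm $4n$ and conditional expectation $I$. (For the first matrix
we use the unconditioned choice of the $p_u$.) By Lemma~\ref{L:conc}, all
three have squared norm at most $cn\log n$ with high probability. By
\eqref{E:chars} and~\eqref{E:gram}, $\|3nJ-D'\|\le cn\log n$, and the
claim follows.\qed
\end{proof}

\subsection{Putting it all together}

\begin{theorem}\label{T:main}
There is a constant $C$ with the following property. Let $D$ be a hollow
integer matrix of order $n\ge2$. Let $\beta$ be an integer and $a\ge0$,
with
\[
\beta K-D\succeq-aI\qquad\text{and}\qquad\beta\ge C(a\log n+n\log^6n).
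\]
Then $D$ is the distance matrix of $n$ DNA words of length at most
$2\beta$, and these words can be found in expected time polynomial in $n$
and $\beta$. If the entries of $D$ are even, the words can be taken
binary.
\end{theorem}

\begin{proof}
If $n$ is below the constant assumed above, add dummy words at distance
$\beta$ from all others and enlarge $C$. (In the binary case, first
replace an odd $\beta$ by $\beta-1$ and $a$ by $a+n$.)

Take $D'$ from Lemma~\ref{L:parity}, and let $\beta'$ be the largest even
integer with $\beta'\le\beta-3n$. Then $D-D'$ has even entries and
\[
\beta'K-(D-D')\succeq-(a+n\Lambda+n)I .
\]
Theorem~\ref{T:even} realizes $D-D'$ in length $2\beta'$. Concatenating
the two sets of words gives distance matrix $D$ and length
$4n+2\beta'\le2\beta$. If $D$ has even entries, apply
Theorem~\ref{T:even} directly.\qed
\end{proof}

By~\eqref{E:gram}, the same eigenvalue condition with $a=\beta=3\ell/4$ is
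necessary for words of length $\ell$. By Theorem~\ref{T:lower}(2), the
ratio $\log n$ between $\beta$ and $a$ cannot be improved.

The theorem also controls distances to reverse complements, so it covers
the matrix versions of the first three constraints of~\cite{KSS} at once.

\begin{corollary}
Let $D$ and $D^{RC}$ be symmetric integer matrices, where $D$ is hollow
and $D^{RC}$ has even diagonal. Suppose that
$\mathbf D=\left(\begin{smallmatrix}D&D^{RC}\\D^{RC}&D\end{smallmatrix}\right)$
satisfies the hypothesis of Theorem~\ref{T:main} with a larger constant
$C$. Then one can find words of length at most $2\beta+2$ with
$H(W_u,W_w)=D_{uw}$ and $H(W_u,W_w^{RC})=D^{RC}_{uw}$ for all $u,w$.
\end{corollary}

\begin{proof}
Let $\Pi$ exchange the indices $u$ and $u+n$. The only unordered pairs it
fixes are $\{u,u+n\}$, where $\mathbf D$ is even. So there is a hollow
integer matrix $\mathbf D_1$, entrywise within $\frac12$ of $\mathbf D/2$,
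with $\mathbf D_1+\Pi\mathbf D_1\Pi=\mathbf D$. Theorem~\ref{T:main}
applies to $\mathbf D_1$ with parameters $\lceil\beta/2\rceil$ and
$a/2+n+1$, and gives words $X_1,\ldots,X_{2n}$. Take
$W_u=X_uX_{u+n}^{RC}$, so that $W_w^{RC}=X_{w+n}X_w^{RC}$.\qed
\end{proof}

\section{Minimizing the Word Length}\label{S:length}

\subsection{Rounding Fractional Solutions}

We sample slightly fewer columns than a fractional solution asks for. The
unmet part is then almost PSD and has a small diagonal, so
Theorem~\ref{T:main} can realize it.

\begin{theorem}\label{T:round}
Let $\mu$ be a fractional solution of length $\ell$, and let
\[
\tau\ge C\Big(\sqrt{n\min\{\ell,n^2\}}\,\log^{3/2}n+n\log^6n\Big).
\]
Every hollow integer matrix $D$ with $|D_{uw}-d_\mu(u,w)-\tau|\le1$ for
all $u\ne w$ is the distance matrix of DNA words of length at most
$\ell+3\tau$.
\end{theorem}

\begin{proof}
By Carath\'eodory's theorem we may assume that $\mu$ is supported on at
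most $\binom n2+1\le n^2$ columns. Take $\lfloor\mu(x)\rfloor$ copies of
each column $x$. The remaining weights $\mu'$ have total
$\ell'\le\min\{\ell,n^2\}$. Put
\[
Q=\sum_x\mu'(x)\Phi(x),\qquad\rho=c\big(\sqrt{n\ell'\log n}+n\log n\big),
\]
with $c$ from Lemma~\ref{L:conc}. Draw
$\ell''=\max\{0,\lfloor\ell'-\rho\rfloor\}$ more columns independently
from $\mu'/\ell'$, and let $Q''$ be the sum of their matrices $\Phi(x)$.

We claim that $Q''\preceq Q+\rho I$ with high probability. This is clear
if $\ell''=0$. Otherwise let $\eta=\rho/\ell'$ and $B=Q+\ell'I$. Apply
Lemma~\ref{L:conc} to the matrices $B^{-1/2}\Phi(x)B^{-1/2}$, with
$\kappa=n/\ell'$ and $\nu=1$. Their deviation is at most $\eta$, so
\[
Q''\preceq(1-\eta)Q+\eta B=Q+\rho I .
\]

Let $D_1$ be the distance matrix of all columns taken so far. Their number
is $\ell-\delta$, where $\delta=\ell'-\ell''$ lies in $[0,\rho+1]$.
By~\eqref{E:gram},
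\[
\tfrac{3\delta}4J-(d_\mu-D_1)=Q-Q''\succeq-\rho I .
\]
Let $\beta=\lceil\tau+3\delta/4\rceil$. Since
$\|D-d_\mu-\tau K\|\le n$, we obtain
\[
\beta K-(D-D_1)\succeq-(2\rho+n+2)I .
\]
The assumption on $\tau$ lets us apply Theorem~\ref{T:main} to $D-D_1$.
The total length is at most $\ell-\delta+2\beta\le\ell+3\tau$.\qed
\end{proof}

This answers the solvability question up to a boundary layer. A solvable
matrix $D$ lies in the cone of fractional distance matrices. Conversely,
an integer matrix $D$ is solvable if $D-\tau K$ lies in that cone for some
$\tau\ge C(n\log n)^{3/2}$.

\subsection{Solving $\mathrm{DWD}_{\mathrm M}$}

\begin{theorem}\label{T:opt}
Every instance of $\mathrm{DWD}_{\mathrm M}$ is solvable, and
\[
\LP\le\OPT\le\LP+O\Big(\sqrt{n\min\{\LP,n^2\}}\,\log^{3/2}n+n\log^6n\Big).
\]
Moreover, in expected time polynomial in the input size and $\OPT$, one
can find a solution of length
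\[
O(\SDP\cdot\log n+n\log^6n)=O(\OPT\cdot\log n+n\log^6n).
\]
\end{theorem}

\begin{proof}
The semidefinite program is feasible for large $a$. Solve it to within an
additive $1$, obtaining $R,\alpha,a$. Round $R$ down and $\alpha$ up to
integers $R'$ and $\alpha'$. The interval endpoints are integers, so $R'$
still meets the requirements. Also $\alpha'K-R'\succeq-a'I$ with
$a'=a+n+1$. Let $\beta=\lceil C(a'\log n+n\log^6n)\rceil$ and
$D=R'+(\beta-\alpha')K$. Theorem~\ref{T:main} realizes $D$ in length at
most $2\beta$. This proves solvability and the algorithmic claim.

For the bound on $\OPT$, let $\mu$ be an optimal fractional solution with
offset $\beta_0$. Choose the least $\tau$ allowed by
Theorem~\ref{T:round} such that $\beta_0+\tau$ is an integer, and realize
$D=\lfloor d_\mu+\tau K\rfloor$. It meets the requirements with offset
$\beta_0+\tau$.\qed
\end{proof}

For binding graphs we also obtain a guarantee when the optimum is much
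smaller than $n$.

\begin{corollary}\label{C:graph}
For a binding graph with gap $\gamma$ and $\OPT\ge1$, one can find binary
words of length
\[
O\Big(\OPT\cdot\log n+\min\big\{n\log^6n,\ (\OPT/\gamma)^2\log^3n\big\}\Big).
\]
This is within a factor $\tilde O(1+\sqrt n/\gamma)$ of the optimum. With
gap $1$, length $O(n\log^6n)$ suffices for every graph.
\end{corollary}

\begin{proof}
In the previous proof, replace $R',\alpha',a'$ by twice their values and
take $\beta$ even. The requirements still hold and $D$ has even entries,
so the words are binary. This gives the first term of the minimum. Taking
$R=0$ on edges and $R=\gamma$ on non-edges shows $\SDP\le\gamma n$, which
gives the last claim.

For the second term, take a semidefinite solution with
$1\le a\le\SDP+1$. Draw $L$ columns from
$\mathrm{Sample}(I+(\alpha K-R)/a)$. By~\eqref{E:sample}, the expected
distance of every non-edge exceeds that of every edge by at least
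$L\gamma/(4a\Lambda)$. With high probability every distance is within
$c\sqrt{L\log n}$ of its expectation. So
$L=C(a\Lambda+(a/\gamma)^2\Lambda^3)$ leaves a gap of $\gamma$. Finally,
$\min\{n/\OPT,\ \OPT/\gamma^2\}\le\sqrt n/\gamma$.\qed
\end{proof}

\section{Future Work}

The additive term in our bounds is $O(n\log^6n)$, while the lower bound
is $\Omega(n\log n)$. We do not know whether the term $\sqrt{n\,\LP}$ in
Theorem~\ref{T:opt} is needed.

A second question concerns approximation. The factor $\log n$ is optimal
for the semidefinite relaxation, but we have not shown that it is optimal
among polynomial-time algorithms. Much less is known when the optimum is
far below $n$, which is the range of greatest practical interest. There
our guarantee for binding graphs is only $\tilde O(1+\sqrt n/\gamma)$.

Finally, our words meet matrix versions of the Hamming, reverse
complement and self-complement constraints. Combining exact distances with
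the shifting, consecutive base and free energy constraints of~\cite{KSS}
remains open.

\end{document}
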